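\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SLTwoC}{\mathrm{SL}(2,{\mathbb C})}
\newcommand{\SLTwoR}{\mathrm{SL}(2,{\mathbb R})}
\newcommand{\SUTwo}{\mathrm{SU}(2)}
\newcommand{\Cu}{{\mathscr C}}
\newcommand{\PL}{{\mathscr{PL}}}
\newcommand{\EE}{{\mathcal E}(\rho)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The dichotomy for end invariants]{A short proof of the dichotomy
for end invariants of $\SLTwoC$ characters of the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang proved that the end invariants of an $\SLTwoC$
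character of the one-holed torus fill the projective lamination space
if the character is dihedral or unitary, and form a closed set with
empty interior otherwise. We give a short proof directly from the two
Fricke trace relations. It treats reducible and irreducible characters
together, and uses neither the theory of the Bowditch Q-conditions nor
the classification of the mapping class group dynamics on real
characters.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s:intro}

Let $\pi$ be the fundamental group of the one-holed torus $T$, a free
group of rank two, and let $\rho$ be an $\SLTwoC$ character of $\pi$.
As only traces will matter, we use the same letter for a
representation with this character. The isotopy classes of essential,
non-peripheral simple closed curves on $T$ form a dense subset $\Cu$
of the projective lamination space $\PL$, which is a circle. Building
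on work of Bowditch \cite{bowditch}, Tan, Wong and Zhang
\cite{twz-end} attached to $\rho$ the following subset of this circle.

\begin{defn}\label{def:end}(End invariants)
The set $\EE$ of \emph{end invariants} of $\rho$ consists of the
limits in $\PL$ of those sequences of distinct curves $X_n\in\Cu$ for
which $\sup_n|\tr\rho(X_n)|<\infty$.
\end{defn}

We call $\rho$ \emph{dihedral} if two of $\tr\rho(a)$, $\tr\rho(b)$,
$\tr\rho(ab)$ vanish, where $a,b$ are free generators of $\pi$; the
choice of generators is immaterial (\S\ref{ss:dihedral}). We call
$\rho$ \emph{unitary} if it is the character of a representation into
$\SUTwo$. Our purpose is to give a simple proof of the main general
result of \cite{twz-end}, which is Theorem 1.2 there, together with
the closedness statement of Proposition 4.4 there.

\begin{thm}\label{thm:main}{\rm(Tan--Wong--Zhang)}
Let $\rho$ be any $\SLTwoC$ character of $T$. If $\rho$ is dihedral or
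unitary, then $\EE=\PL$. In every other case, $\EE$ is a closed subset
of $\PL$ with empty interior.
\end{thm}

The finer descriptions of $\EE$ obtained in \cite{twz-end} for special
classes of characters are not considered here.

The original proof first determines which points of $\Cu$ lie in
$\EE$. For this it uses a five-case description of the traces around a
curve, and a finiteness statement drawn from the convergence of a
McShane-type series under the extended Bowditch Q-conditions. It then
quotes Goldman's work \cite{goldman} on real characters to find a
curve of large trace, and carries such curves into a given interval by
periodicity or quasi-periodicity. Reducible characters are handled
separately, by continued fractions. Closedness relies in addition on
the connectedness of the set of curves of small trace.

We know of no other proof of the whole theorem, but there are several
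related results. Ghazouani and Martin-Baillon \cite{gmb} recently used
renormalization of cocycles to recover the Cantor structure of a
nonempty $\EE$ for faithful $\SLTwoR$ representations without
parabolics. Finite or bounded mapping class group orbits were
classified by Dubrovin and Mazzocco \cite{dm}, Cantat and Loray
\cite{cl}, and Biswas, Gupta, Mj and Whang \cite{bgmw}. There the
traces of all simple curves are bounded by hypothesis, whereas
Definition \ref{def:end} gives bounds only along sequences.

Our proof does not attempt to identify any end invariants. Call two
curves a \emph{large pair} if they intersect once and both traces have
modulus greater than $2$. Traces grow exponentially on one side of a
large pair, so the task is to find a large pair in every arc of $\PL$.
Suppose that an arc contains none and that $\rho$ is not dihedral. A
linear recurrence shows that all traces in the arc lie in $[-2,2]$. If
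the commutator trace $\kappa$ is at most $2$, then $\rho$ is unitary.
If $\kappa>2$, a single identity lets us repeatedly increase the
modulus of a trace by the fixed amount $(\kappa-2)/4$, which is
absurd. The number of steps needed depends only on $\kappa$, and this
is what allows the argument to be run inside the given arc. Closedness
is a second application of the growth estimate.

The ingredients have the following origins. Lemmas \ref{lem:growth}
and \ref{lem:neighbors} are elementary cases of Bowditch's Fibonacci
growth estimate and of his analysis of the neighbors of a curve
\cite{bowditch}, extended to all $\kappa$ in \cite{twz-markoff}.
Lemma \ref{lem:unitary} is classical; see \cite{goldman}. The idea of
driving a real triple with $\kappa>2$ out of $[-2,2]^3$ by successive
increases goes back to Dubrovin and Mazzocco \cite{dm}, and a uniform
step size appears in Goldman's trace reduction for traces greater than
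$2$ \cite[\S5.3]{goldman}. Twisting about a curve of the arc is also
used in \cite{twz-end}. What we add is the short uniform form of the
increase in Lemma \ref{lem:increase}, and the arguments of
\S\ref{s:proof}, which show that these few facts suffice. All four
lemmas are proved below.

We fix notation and describe the two exceptional types of character in
\S\ref{s:notation}. Three estimates for traces are proved in
\S\ref{s:basic}, and Theorem \ref{thm:main} is deduced from them in
\S\ref{s:proof}.

\section{Notation and definitions}\label{s:notation}

Throughout, $\rho$ is a fixed character, reducible or not. The first
three subsections recall classical facts due to Nielsen and Fricke;
see for instance \cite{bowditch, goldman}.

\subsection{Curves and the circle $\PL$}\label{ss:curves}
Identify $H_1(T;\ZZ)$ with $\ZZ^2$. Each primitive vector $v$ is the
homology class of a unique curve $[v]=[-v]\in\Cu$, and all curves
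arise in this way. The map $[(p,q)]\mapsto p/q$ extends to an
identification of $\PL$ with $\RR\cup\{\infty\}$.

Let $(u,v)$ be a basis of $\ZZ^2$. As $p,q$ range over coprime
non-negative integers, $[pu+qv]$ ranges over the curves in one of the
two closed arcs with endpoints $[u]$ and $[v]$, and $[pu-qv]$ ranges
over the curves in the other. For fixed coprime integers $p,q$ of any
sign,
\begin{equation}\label{eq:twist}
[\,pu+q(v+nu)\,]\longrightarrow[u]\qquad\text{as } n\to\pm\infty,
\end{equation}
the sequence being constant if $q=0$.

\subsection{Generating pairs, triples and quadruples}\label{ss:pairs}
Two curves $X=[u]$ and $Y=[v]$ intersect once exactly when $(u,v)$ is
a basis. They are then called \emph{neighbors}, and $(X,Y)$ is a
\emph{generating pair}. Their two common neighbors are $Z=[u+v]$ and
$Z'=[u-v]$. We call $(X,Y,Z)$ a \emph{generating triple} and
$(X,Y;Z,Z')$ a \emph{generating quadruple}.

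Every generating triple is represented by $a,b,ab$ for some free
generators $a,b$ of $\pi$. The generating triples are the triangles of
the Farey tessellation, so any two are related by finitely many
permutations and flips $(X,Y,Z)\mapsto(X,Y,Z')$.

\subsection{The trace relations}\label{ss:trace}
We write $x,y,z,z'$ for the traces of $X,Y,Z,Z'$ under $\rho$. A
character is determined by its traces on any one generating triple.
The number $\kappa=\tr\rho(aba^{-1}b^{-1})$ is the same for all free
generators $a,b$, and every generating quadruple satisfies
\begin{equation}\label{eq:fricke}
z+z'=xy,\qquad zz'=x^2+y^2-\kappa-2.
\end{equation}
In particular $\kappa=x^2+y^2+z^2-xyz-2$.

\subsection{Dihedral characters}\label{ss:dihedral}
Suppose that a generating triple has traces $(0,0,c)$. By the first
relation in \eqref{eq:fricke}, a flip replaces $c$ by $-c$, or $0$ by
$0$. Hence every generating triple has traces $0,0,\pm c$ in some
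order. It follows that being dihedral can be tested on any generating
triple, and that a dihedral character is bounded on $\Cu$.

\subsection{Unitary characters}
All traces of a unitary character lie in $[-2,2]$. In the other
direction we have the following criterion.

\begin{lem}\label{lem:unitary}
If some generating triple has $x,y,z\in[-2,2]$, and $\kappa\le2$, then
$\rho$ is unitary.
\end{lem}

\begin{proof}
Write $x=2\cos\alpha$ and $y=2\cos\beta$ with $\alpha,\beta$ real.
Since
\[
\bigl(z-2\cos(\alpha+\beta)\bigr)\bigl(z-2\cos(\alpha-\beta)\bigr)
=z^2-xyz+x^2+y^2-4=\kappa-2\le0,
\]
$z$ lies between $2\cos(\alpha+\beta)$ and $2\cos(\alpha-\beta)$. Let
$A=\mathrm{diag}(e^{i\alpha},e^{-i\alpha})$, and let $B_t$ be the
conjugate of $\mathrm{diag}(e^{i\beta},e^{-i\beta})$ by the real
rotation matrix of angle $t$. These matrices lie in $\SUTwo$, and
$\tr AB_t$ equals $2\cos(\alpha+\beta)$ at $t=0$ and
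$2\cos(\alpha-\beta)$ at $t=\pi/2$. So
$(\tr A,\tr B_t,\tr AB_t)=(x,y,z)$ for some $t$.
\end{proof}

\section{Basic results}\label{s:basic}

Recall that a generating pair $(X,Y)$ is \emph{large} if $|x|>2$ and
$|y|>2$.

\subsection{Growth on one side of a large pair}
For a primitive vector $v$, put $h(v)=\frac12|\tr\rho([v])|$. The
first relation in \eqref{eq:fricke} gives, for every basis $(u,v)$,
\begin{equation}\label{eq:triangle}
h(u+v)+h(u-v)\ge2h(u)h(v).
\end{equation}

\begin{lem}\label{lem:growth}{\rm(Growth)}
Let $([u],[v])$ be a large pair. There is a sign $\varepsilon=\pm1$
such that
\begin{equation}\label{eq:growth}
h(pu+\varepsilon qv)\ge h(u)^p\,h(v)^q
\qquad\text{for all coprime } p,q\ge0.
\end{equation}
Consequently, for each $K$, the corresponding closed arc between $[u]$
and $[v]$ contains only finitely many curves whose trace has modulus
at most $K$. In particular its interior misses $\EE$.
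\end{lem}

\begin{proof}
Call a basis $(u,v)$ \emph{good} if $h(u),h(v)>1$ and
$h(u+v)\ge h(u)h(v)$. By \eqref{eq:triangle}, one of $(u,v)$ and
$(u,-v)$ is good. If $(u,v)$ is good, then so is $(u,u+v)$: we have
$h(u+v)>h(v)>1$, and \eqref{eq:triangle} gives
\[
h(2u+v)\ge2h(u)h(u+v)-h(v)\ge h(u)h(u+v).
\]

We prove \eqref{eq:growth} with $\varepsilon=1$ for all good bases at
once, by induction on $p+q$. It is trivial if $pq=0$. Otherwise we may
assume $p\ge q\ge1$ by symmetry. As $pu+qv=(p-q)u+q(u+v)$, the
inductive hypothesis for $(u,u+v)$ yields
\[
h(pu+qv)\ge h(u)^{p-q}\,h(u+v)^q\ge h(u)^p\,h(v)^q.
\]
The remaining assertions follow because $h(u),h(v)>1$.
\end{proof}

\subsection{Large pairs around a curve}

\begin{lem}\label{lem:neighbors}{\rm(Neighbors)}
Suppose that $\rho$ is not dihedral and that $X\in\Cu$ has trace
$x\notin[-2,2]$. Then every neighborhood of $X$ in $\PL$ contains a
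large pair.
\end{lem}

\begin{proof}
Choose a basis $(u,v)$ with $X=[u]$, and let $y_n$ be the trace of
$Y_n=[v+nu]$. Write $x=\lambda+\lambda^{-1}$ with $|\lambda|>1$. By
\eqref{eq:fricke} we have $y_{n+1}+y_{n-1}=xy_n$, so
$y_n=c_+\lambda^n+c_-\lambda^{-n}$ for some $c_\pm\in\CC$. These
constants are not both zero, since otherwise $(X,Y_0,Y_1)$ would have
traces $(x,0,0)$. Hence $|y_n|\to\infty$ as $n\to+\infty$ or as
$n\to-\infty$. In that direction the pairs $(Y_n,Y_{n+1})$ are
eventually large, and they converge to $X$ by \eqref{eq:twist}.
\end{proof}

\subsection{Increasing a real trace}

\begin{lem}\label{lem:increase}{\rm(Uniform increase)}
Let $(X,Y;Z,Z')$ be a generating quadruple with $x,y,z,z'\in[-2,2]$
and $|y|\le|x|$. If $\kappa>2$, then
\[
\max(|z|,|z'|)\ge|y|+\frac{\kappa-2}{4}.
\]
\end{lem}

\begin{proof}
The relations \eqref{eq:fricke} are preserved when we negate $x,z,z'$,
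and when we negate $y,z,z'$. So we may assume $0\le y\le x\le2$, and
also $z'\le z$. Then $y^2\le2x\le2+x$, and \eqref{eq:fricke} gives
\[
(z-y)(y-z')=(\kappa-2)+(2-x)(2+x-y^2)\ge\kappa-2>0.
\]
The two factors on the left have sum $z-z'\ge0$, so both are positive.
Since $y-z'\le4$, we obtain $z-y\ge(\kappa-2)/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{prop}\label{prop:large}
If $\rho$ is neither dihedral nor unitary, then every nonempty open
arc $I\subset\PL$ contains a large pair.
\end{prop}

\begin{proof}
Suppose that $I$ contains no large pair. By Lemma \ref{lem:neighbors},
every curve in $I$ has trace in $[-2,2]$. Choose a basis $(u,v)$ with
$[u]\in I$. By \eqref{eq:twist}, $I$ contains the generating triple
$([u],[v+nu],[v+(n+1)u])$ for large $n$. So $\kappa$ is real, and
$\kappa>2$ by Lemma \ref{lem:unitary}. Fix an integer
$N>16/(\kappa-2)$.

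By a \emph{move} on a generating pair we mean the replacement of one
of its members by one of the two common neighbors. On bases, this
replaces one vector by the sum or the difference of the two. Thus
every curve that occurs within $N$ moves of $([u],[v+nu])$ has the
form $[pu+q(v+nu)]$, with $(p,q)$ in a finite set independent of $n$.
By \eqref{eq:twist}, we can fix $n$ so large that all these curves lie
in $I$, and therefore have traces in $[-2,2]$.

Starting from this pair, we can now apply Lemma \ref{lem:increase} $N$
times in succession. Each time it provides a move which increases the
sum $|x|+|y|$ for the current pair by at least $(\kappa-2)/4$. After
$N$ moves this sum exceeds $4$, although both traces lie in $[-2,2]$.
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:closed}
The set $\EE$ is closed, for every character $\rho$.
\end{prop}

\begin{proof}
Suppose that $\EE$ accumulates at a point $\xi\notin\EE$. By
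Definition \ref{def:end}, we have $h\ge2$ on all curves in some
punctured neighborhood of $\xi$. This punctured neighborhood contains
infinitely many points of $\EE$. So there are a point
$\eta\in\EE\cap\RR$ and an open interval $J\subset\RR$ about $\eta$
such that $h\ge2$ on all curves in $J$.

The fractions with denominator at most $N$ divide $\RR$ into closed
intervals $[p/q,r/s]$ of length at most $1/N$. In lowest terms, with
$q,s>0$, their endpoints satisfy $qr-ps=1$ and $q+s>N$
\cite[Chapter III]{hw}. Take $N$ so large that $2^N\ge h((1,0))$ and
that the one or two intervals containing $\eta$ lie in $J$.

For each of these intervals, apply Lemma \ref{lem:growth} to $u=(p,q)$
and $v=(r,s)$. The sign cannot be $\varepsilon=-1$, for
$su-qv=(-1,0)$, and we would get $h((1,0))\ge2^{s+q}>2^N$. So
$\varepsilon=1$, and the arc in the lemma is $[p/q,r/s]$ itself. The
union of these intervals is therefore a neighborhood of $\eta$ which,
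for each $K$, contains only finitely many curves with trace of modulus
at most $K$. This contradicts $\eta\in\EE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A dihedral or unitary character is bounded on $\Cu$. As every point of
$\PL$ is a limit of distinct curves, such a character has $\EE=\PL$.

Let $\rho$ be any other character, and let $I$ be a nonempty open arc.
By Proposition \ref{prop:large}, $I$ contains a large pair $(X,Y)$. By
Lemma \ref{lem:growth}, one of the two open arcs between $X$ and $Y$
misses $\EE$. Both of these arcs meet $I$, so $I\not\subset\EE$. Hence
$\EE$ has empty interior, and it is closed by Proposition
\ref{prop:closed}.
\end{proof}

\begin{rmk}
The proof gives a quantitative conclusion. If $\rho$ is neither
dihedral nor unitary, then every open arc contains an open subarc on
which
\[
|\tr\rho([w])|\ge2e^{c\|w\|}
\]
for some $c>0$ depending on the subarc, where $\|w\|$ is the Euclidean
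norm of the primitive vector $w$. This follows at once from
Proposition \ref{prop:large} and \eqref{eq:growth}.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{bgmw}
I. Biswas, S. Gupta, M. Mj and J. P. Whang,
\emph{Surface group representations in $\mathrm{SL}_2(\CC)$ with
finite mapping class orbits},
Geom. Topol. \textbf{26} (2022), 679--719.

\bibitem{bowditch}
B. H. Bowditch,
\emph{Markoff triples and quasifuchsian groups},
Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{cl}
S. Cantat and F. Loray,
\emph{Holomorphic dynamics, Painlev\'e VI equation and character
varieties}, arXiv:0711.1579.

\bibitem{dm}
B. Dubrovin and M. Mazzocco,
\emph{Monodromy of certain Painlev\'e-VI transcendents and reflection
groups}, Invent. Math. \textbf{141} (2000), 55--147.

\bibitem{gmb}
S. Ghazouani and F. Martin-Baillon,
\emph{Spectrum of $\SLTwoR$-characters: the once-punctured torus
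case}, arXiv:2603.25714.

\bibitem{goldman}
W. M. Goldman,
\emph{The modular group action on real $\mathrm{SL}(2)$-characters of
a one-holed torus}, Geom. Topol. \textbf{7} (2003), 443--486.

\bibitem{hw}
G. H. Hardy and E. M. Wright,
\emph{An Introduction to the Theory of Numbers}, 5th ed.,
Oxford University Press, 1979.

\bibitem{twz-end}
S. P. Tan, Y. L. Wong and Y. Zhang,
\emph{End invariants for $\SLTwoC$ characters of the one-holed torus},
Amer. J. Math. \textbf{130} (2008), 385--412. Statement numbers refer
to arXiv:math/0511621.

\bibitem{twz-markoff}
S. P. Tan, Y. L. Wong and Y. Zhang,
\emph{Generalized Markoff maps and McShane's identity},
Adv. Math. \textbf{217} (2008), 761--813.

\end{thebibliography}

\end{document}
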